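\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ar}{\operatorname{ar}}

\title{Nonholonomic Geodesic Growth Series for the Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count geodesic words in the integer Heisenberg group $\HH_k$ of dimension $2k+1$. For the standard generators, the number of geodesics of length $n$ is an explicit linear combination of exponentials plus
$k^n\exp\{(2\pi/\sqrt3+o(1))\sqrt n\}$.
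The geodesic growth series is therefore not holonomic, and in particular neither rational nor algebraic. For every generating set in general position, the series is meromorphic in the unit disc and has the unit circle as a natural boundary. For every finite symmetric generating set, with no further assumption, the multivariate series that records the use of each generator is not holonomic. The proofs separate the geodesics into a regular language and a family of words of nearly extremal area.
\end{abstract}

\maketitle

\section{Introduction}

How many geodesics of length $n$ start at the identity of the Heisenberg group? Given a finite symmetric generating set $S$ of a group, let $\gamma_S(n)$ be the number of geodesic words of length $n$, and put
\[
 \Gamma_S(X)=\sum_{n\ge0}\gamma_S(n)X^n .
\]
This series is rational for hyperbolic groups and for abelian groups. Bishop \cite{Bishop} proved that for virtually abelian groups it is always \emph{holonomic}: it satisfies a linear differential equation with polynomial coefficients. The Heisenberg group is the simplest nilpotent group beyond this class. Its ordinary growth series, which counts elements, is rational for every $S$ \cite{DS}. To our knowledge, it was not known whether its geodesic growth series is rational, algebraic or holonomic, even for the standard generators. We show that it is none of these, in every dimension.

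\subsection*{The abelian benchmark and the area mechanism}

In $\ZZ^2$ with its standard generators $a,b$, a word is geodesic exactly when it never uses both a letter and its inverse. There are $2^{n+2}-4$ such words of length $n\ge1$.

In the Heisenberg group, a word that backtracks can still be geodesic if it encloses more area than any shorter word can. For $m\le N$, the path $b^{-m}a^Nb^m$ encloses area $mN$, while a shorter path with the same endpoint encloses at most $(m-1)N$. We may therefore cut Young diagrams of total area less than $N$ from its two corners, and the word remains geodesic. These words are too few to change the exponential growth rate. However, their number grows like the partition function, and this is incompatible with a differential equation.

\subsection*{Main results (i): The standard generators}

For the three-dimensional Heisenberg group, Theorem~\ref{thm:standard} gives
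\[
 \gamma_S(n)=2^{n+2}-4+\exp\Bigl\{\Bigl(\frac{2\pi}{\sqrt3}+o(1)\Bigr)\sqrt n\Bigr\}.
\]
In dimension $2k+1$ the last term acquires a factor $k^n$, and the constant $2\pi/\sqrt3$ is unchanged.

\subsection*{Main results (ii): Generating sets in general position}

Project $S$ to the abelianization and take the convex hull. Suppose that no two generators over a common proper face commute. Theorem~\ref{thm:generic} states that $\Gamma_S$ then has the unit circle as a natural boundary. In dimension three this covers every generating set that injects into the abelianization.

\subsection*{Main results (iii): Arbitrary generating sets}

Give each generator its own variable. Theorem~\ref{thm:all} states that the resulting multivariate series is not holonomic for any finite symmetric generating set. We do not prove the one-variable statement in this generality; see Remark~\ref{rem:open}.

\subsection*{Proof ideas}

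Reduce the commutator subgroup modulo a suitable integer. Words that are geodesic in the quotient form a regular language. Any other word can be shortened at the price of a central error of size $O(n)$. Reordering its letters repairs this error exactly, unless its area is within $O(n)$ of an extreme value. In general position, only subexponentially many geodesics have nearly extremal area.

Conversely, one extra letter sometimes raises the maximal area by an amount proportional to $n$. This slack allows $e^{c\sqrt n}$ rearrangements of a corner. After a rational series is subtracted, what remains has integer coefficients of intermediate growth, so the P\'olya--Carlson theorem applies.

\subsection*{Relation to earlier work}

Shapiro \cite{Shapiro} showed that the standard generators admit no regular language of geodesics. Blach\`ere \cite{Blachere} computed their word metric. Alekseev and Magdiev \cite{AM} described their geodesic words in terms of polyominoes, and Vershik and Malyutin \cite{VM} studied the number of geodesics between two given elements. The picture of a rectangle with Young diagrams removed, used in Section~\ref{sec:standard}, comes from this line of work. We rederive what we need.

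For ordinary growth, Duchin and Shapiro \cite{DS} analyzed arbitrary generating sets in dimension three, and Stoll \cite{Stoll} found both rational and transcendental series in higher dimensions. The distinction between words near a face and words of nearly extremal area is central to \cite{DS}. There it suffices to find one geodesic for each element, whereas here all geodesics must be counted.

Geodesic growth is exponential in every nilpotent group that is not virtually cyclic \cite{BBES}. Finite extensions behave differently. Bishop and Elder \cite{BE} found a virtually Heisenberg group of polynomial geodesic growth. Bodart \cite{Bodart} found a virtually three-step nilpotent group of intermediate geodesic growth, whose series is consequently not holonomic. In our setting the intermediate term lies underneath an exponential one.

Two of our tools have well-known precedents. Regularity is obtained from a well-quasi-order, as in \cite{EHR} and, for abelian groups, \cite{NS}. Gathering equal letters into blocks is used for class two groups in \cite{BodartM,Shafrir}.

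\subsection*{Organization}

Section~\ref{sec:setting} fixes notation and states the theorems. Section~\ref{sec:prelim} collects the facts on power series and reorderings. Section~\ref{sec:regular} bounds the geodesics outside the regular language from above. Section~\ref{sec:edge} bounds them from below and proves Theorems~\ref{thm:generic} and~\ref{thm:all}. Section~\ref{sec:standard} treats the standard generators.

\section{Setting and main results}\label{sec:setting}

\subsection{Groups and words}

Fix $k\ge1$ and $d\ge0$, and put $r=2k+d$. Write the first $2k$ coordinates of $p\in\RR^r$ as $x_1,y_1,\dots,x_k,y_k$, and set
\[
 \omega(p,p')=\sum_{i=1}^k(x_iy_i'-y_ix_i').
\]
We realize $G=\HH_k\times\ZZ^d$ as the set of pairs $(p,z)\in\ZZ^r\times\ZZ$ with $z\equiv\sum_i x_iy_i\pmod2$, under the product
\[
 (p,z)(p',z')=(p+p',\,z+z'+\omega(p,p')).
\]
The two coordinates of $g\in G$ are denoted by $p(g)$ and $z(g)$, and $p(g)$ is the \emph{projection} of $g$. Write $\omega(g,h)$ for $\omega(p(g),p(h))$, and let $c=(0,2)$. Then
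\begin{equation}\label{eq:comm}
 gh=hg\,c^{\omega(g,h)} .
\end{equation}
The standard generators $a_i,b_i$ of $\HH_k$ have $z=0$ and project to the unit vectors in the directions $x_i,y_i$.

Let $S=S^{-1}$ be a finite generating set of $G$. A word $w=s_1\cdots s_n$ over $S$ has length $|w|=n$. It is \emph{geodesic} if no shorter word has the same value in $G$. The value of $w$ has coordinates
\begin{equation}\label{eq:z}
 p(w)=\sum_ip(s_i),\qquad z(w)=\sum_iz(s_i)+\ar(w),\qquad
 \ar(w):=\sum_{i<j}\omega(s_i,s_j).
\end{equation}
We call $\ar(w)$ the \emph{area} of $w$. Subwords are always contiguous.

Let $P=\operatorname{conv}p(S)$. This polytope is the unit ball of a norm $\|\cdot\|$ on $\RR^r$. A generator lies \emph{over} a subset of $P$ if its projection belongs to that subset. Implied constants depend only on $G$ and $S$ unless stated otherwise.

\subsection{The standard generators}

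Call a word \emph{monotone} if it does not contain both a letter and its inverse. For $S=\{a_i^{\pm1},b_i^{\pm1}:1\le i\le k\}$, every monotone word is geodesic. The exponential generating function of monotone words is $(2e^t-1)^{2k}$. For $n\ge1$, their number is therefore
\[
 \rho_k(n)=\sum_{j=1}^{2k}(-2)^j\binom{2k}{j}j^n .
\]

\begin{theorem}[Standard generators]\label{thm:standard}
For every $k\ge1$, the standard generating set of $\HH_k$ satisfies
\[
 \gamma_S(n)=\rho_k(n)+k^n\exp\Bigl\{\Bigl(\frac{2\pi}{\sqrt3}+o(1)\Bigr)\sqrt n\Bigr\}.
\]
The series $\Gamma_S$ is not holonomic.
\end{theorem}

\subsection{General position and natural boundaries}

A subset $S_0\subset S$ is in \emph{general position} if no two distinct elements of $S_0$ over a common proper face of $P$ commute. A generator and its inverse never lie over a common proper face. Hence $S$ is in general position whenever inverse pairs are its only commuting pairs. In $\HH_1$, the condition says exactly that no point of $\partial P$ has two generators over it.

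\begin{theorem}[Natural boundary]\label{thm:generic}
Let $S$ be a finite symmetric generating set of $G=\HH_k\times\ZZ^d$ in general position. Then $\Gamma_S$ extends meromorphically to the open unit disc, and the unit circle is a natural boundary. In particular, $\Gamma_S$ is not holonomic.
\end{theorem}

\subsection{The multivariate series}

With commuting variables $(X_s)_{s\in S}$, define
\[
 \mathbf\Gamma_S=\sum_{s_1\cdots s_n\text{ geodesic}}X_{s_1}\cdots X_{s_n}.
\]
A multivariate series is holonomic if its partial derivatives of all orders span a finite-dimensional space over the field of rational functions.

\begin{theorem}[Arbitrary generating sets]\label{thm:all}
For every finite symmetric generating set $S$ of $G=\HH_k\times\ZZ^d$, the series $\mathbf\Gamma_S$ is not holonomic.
\end{theorem}

\section{Power series and reordering preliminaries}\label{sec:prelim}

\subsection{Holonomic series}

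We use three known results.
\begin{enumerate}
\item[(H1)] Rational series are holonomic. Holonomicity is preserved by sums, products, identification of variables, and extraction of the coefficient of a power of one variable \cite{Lipshitz}.
\item[(H2)] If a holonomic series $\sum e(n)X^n$ has integer coefficients and radius of convergence $1/\lambda\in(0,\infty)$, then $e(n)=O(\lambda^nn^C)$ for some $C$. Indeed, such a series is a $G$-function, so its minimal differential operator has only regular singularities, by the theorems of Andr\'e, Chudnovsky and Katz; see \cite{Andre,Garoufalidis}.
\item[(H3)] A power series with integer coefficients and radius of convergence $1$ is rational or has the unit circle as a natural boundary \cite{Carlson}.
\end{enumerate}
We also use the fact that a regular language has a rational counting series.

\subsection{Elementary estimates}

The first two estimates follow from \eqref{eq:z}.
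\begin{enumerate}
\item[(E1)] Inserting or deleting one letter in a word of length at most $n$ changes $z$ by $O(n)$.
\item[(E2)] Reordering the letters of a subword $u$ preserves the projection and changes $z$ by the change in $\ar(u)$. This change is $O(|u|^2)$.
\item[(E3)] The element $c^j$ has word length $O(\sqrt{|j|})$. Every $p\in\ZZ^r$ is the projection of a word of length at most $\|p\|+O(1)$.
\end{enumerate}
The first part of (E3) follows from $a_1^mb_1^la_1^{-m}b_1^{-l}=c^{ml}$. For the second part, write $p$ as a nonnegative combination of $p(S)$ with total weight $\|p\|$. Round the weights down and spell the bounded remainder.

\subsection{The values of the reorderings of a word}

Let $z^+(w)$ and $z^-(w)$ be the maximum and minimum of $z$ over all reorderings of $w$.

\begin{lemma}\label{lem:runs}
Each of $z^\pm(w)$ is attained by a reordering in which all copies of each letter form a single run.
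\end{lemma}

\begin{proof}
Take an optimal reordering and fix a letter $s$. Keep the other letters in order. Since $\omega(s,s)=0$, the value of $z$ is a constant plus one term for each copy of $s$. That term depends only on which of the other letters precede the copy. Move every copy next to one whose term is best. The word remains optimal, and no run of another letter is split. Repeat for each letter.
\end{proof}

Let $M$ be the least common multiple of the nonzero numbers $|\omega(s,s')|$ with $s,s'\in S$, and put
\[
 Q=G/\langle c^M\rangle .
\]
Two words with the same projection agree in $Q$ exactly when their $z$ coordinates agree modulo $2M$. By \eqref{eq:comm}, a word whose projection is divisible by $M$ is central in $Q$.

\begin{lemma}\label{lem:fill}
There is $K$ with the following property. Let $u$ be a word of length $n\ge1$, and suppose that
\[
 z_*\equiv z(u)\pmod{2M},\qquad z^-(u)+Kn\le z_*\le z^+(u)-Kn .
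\]
Then some reordering of $u$ has $z$ coordinate $z_*$.
\end{lemma}

\begin{proof}
\emph{Extraction of blocks.}
If $|u|>|S|M^{r+1}$, some letter $s$ occurs $M$ times after prefixes whose projections agree modulo $M$. Write
\[
 u=f_0\,s f_1\,s\cdots f_{M-1}\,s f_M
\]
accordingly. For $1\le i<M$ we have $p(f_i)\equiv-p(s)\pmod M$, so $f_i$ commutes with $s$ in $Q$. Hence $u=f_0\cdots f_M\,s^M$ in $Q$.

Iterating, we reorder $u$ into a word $f$ of bounded length followed by \emph{blocks} of the form $s^M$. The value in $Q$ is unchanged, whatever the order of the blocks.

\emph{A reserved corner.}
Let $\tau$ be the largest integer such that two noncommuting letters each occur at least $\tau$ times in $u$. By \eqref{eq:z}, $z^+(u)-z^-(u)=O(\tau n)$. The hypothesis gives $z^+(u)-z^-(u)\ge2Kn$.

Let $B$ be a constant to be chosen. If $K$ is large in terms of $B$, there are letters $s,t$ with $\Delta:=\omega(s,t)>0$ that each have at least $B$ blocks. Glue $B$ blocks of each into the single piece $s^{BM}t^{BM}$, and regard every other block as a piece. An \emph{arrangement} is the word $f$ followed by all the pieces in some order. Every arrangement has $z\equiv z_*\pmod{2M}$.

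\emph{Coarse and fine adjustment.}
Start from either word in Lemma~\ref{lem:runs}, and move to the front the letters needed for $f$ and for the glued piece. The result is an arrangement. By (E1), there are thus arrangements within $C_Bn$ of $z^+(u)$ and of $z^-(u)$, where $C_B$ depends on $B$. Take $K\ge C_B$.

Exchanging two adjacent pieces changes $z$ by at most $CBM^2$, with $C$ independent of $B$. Passing between these two arrangements by such exchanges, we meet one with
\[
 z_*\le z\le z_*+CBM^2 .
\]
Reordering the glued piece lowers $z$ by any multiple of $2\Delta$ up to $2\Delta B^2M^2$. Since $\Delta$ divides $M$, any choice $B\ge C$ lets us reach $z_*$.
\end{proof}

\section{The regular language and its complement}\label{sec:regular}

Let $\cR$ be the set of words such that no shorter word has the same value in $Q$. Every word in $\cR$ is geodesic in $G$. This section shows that $\cR$ is regular and that the remaining geodesics have nearly extremal area. It then bounds their number.

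\subsection{Regularity and bounded shortening}

\begin{lemma}\label{lem:regular}
The language $\cR$ is regular. Moreover, $O(1)$ insertions and deletions turn any $w\notin\cR$ into a shorter word with the same value in $Q$.
\end{lemma}

\begin{proof}
Label each letter of a word with the projection, modulo $M$, of the prefix preceding it. Add an end marker labelled in the same way. Write $u\preceq w$ if the labelled word of $u$ is a subsequence of the labelled word of $w$.

If $u=s_1\cdots s_j\preceq w$, then $w=f_0s_1f_1\cdots s_jf_j$ with every $p(f_i)$ divisible by $M$. Therefore $w=uf_0\cdots f_j$ in $Q$. Suppose also that $u\notin\cR$, and let $u'$ be a shorter word equal to $u$ in $Q$. Then $u'f_0\cdots f_j$ is shorter than $w$ and equal to $w$ in $Q$. It arises from $w$ by $|u|$ deletions and $|u'|$ insertions.

The complement of $\cR$ is thus closed upward under $\preceq$. By Higman's lemma \cite{Higman}, any set of words over a finite alphabet has finitely many minimal elements for the subsequence order. So we may take $u$ from a fixed finite list, which bounds the number of edits. For each $u$, the set $\{w:u\preceq w\}$ is regular. Hence the complement of $\cR$ is regular, and so is $\cR$.
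\end{proof}

\begin{proposition}[Nearly extremal area]\label{prop:extremal}
Every geodesic $w\notin\cR$ of length $n$ satisfies
\[
 \min\{z^+(w)-z(w),\ z(w)-z^-(w)\}=O(n).
\]
\end{proposition}

\begin{proof}
Let $w'$ be the shorter word from Lemma~\ref{lem:regular}. If it is empty, then $n$ is bounded and there is nothing to prove. We have $p(w')=p(w)$ and $z(w')\equiv z(w)\pmod{2M}$. By (E1), $z^\pm(w')=z^\pm(w)+O(n)$.

If both differences in the statement exceeded a sufficiently large multiple of $n$, Lemma~\ref{lem:fill} would give a reordering of $w'$ with $z$ coordinate $z(w)$. That word would be shorter than $w$ and equal to $w$ in $G$.
\end{proof}

\subsection{Subexponential growth}

\begin{proposition}\label{prop:entropy}
Let $S_0\subset S$ be in general position, and fix $D\ge0$. Let $\cW$ be the set of geodesics outside $\cR$ with at most $D$ letters outside $S_0$. Then $\cW$ contains at most $e^{o(n)}$ words of length $n$.
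\end{proposition}

\begin{proof}
Encode a word $w=s_1\cdots s_n$ by the function $f^w:[0,1]\to\RR^S$ that equals the basis vector of $s_i$ on $[(i-1)/n,i/n)$. Consider a sequence of words in $\cW$ whose lengths tend to infinity. After passing to a subsequence, $f^w$ converges weakly in $L^2$ to a function $f$ whose values are probability vectors supported on $S_0$. Put $V(t)=\sum_sf_s(t)p(s)$. We show that $f(t)$ is a basis vector almost everywhere.

\emph{The support of $f(t)$ lies over a proper face.}
Cut $w$ into $J$ subwords $u_1,\dots,u_J$ of nearly equal length. Using (E3), replace each $u_j$ by a word with the same projection and length at most $\|p(u_j)\|+O(1)$. For $n\ge J$, this changes the value of $w$ by a power of $c$ with exponent $O(n^2/J)$. Since $w$ is geodesic, (E3) gives
\[
 n\le\sum_{j=1}^J\|p(u_j)\|+O(J)+O(n/\sqrt J).
\]
Divide by $n$, pass to the limit, and then let $J\to\infty$. We obtain $\int_0^1\|V(t)\|\,dt\ge1$. As $V(t)\in P$, it follows that $V(t)\in\partial P$ almost everywhere. At such a time, all letters in the support of $f(t)$ lie over one proper face.

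\emph{The support of $f(t)$ is a single letter.}
Suppose otherwise. By general position, there is a Lebesgue point $t\in(0,1)$ of $f$ and there are letters $s,s'$ with
\[
 f_s(t)f_{s'}(t)>0,\qquad\omega(s,s')\ge1 .
\]
For small $\theta>0$, let $u$ be the subword of $w$ corresponding to $[t,t+\theta]$. Weak convergence makes the rescaled projected paths converge uniformly, so
\[
 \frac{\ar(u)}{n^2}\longrightarrow
 \iint_{t<t_1<t_2<t+\theta}\omega(V(t_1),V(t_2))\,dt_1\,dt_2 .
\]
The integral is $o(\theta^2)$, because $t$ is a Lebesgue point and $\omega$ is alternating.

Let $\mu,\mu'$ be the numbers of letters $s,s'$ in $u$. Some reordering of $u$ has area at least $\mu\mu'$. To see this, order the other letters so that their area is nonnegative, reversing them if necessary. Then put $s^{\mu}s'^{\mu'}$ before or after them, whichever makes the cross term nonnegative. The reversal of this reordering has area at most $-\mu\mu'$.

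Now $\mu\mu'/n^2$ tends to $(f_s(t)f_{s'}(t)+o(1))\theta^2$, where $o(1)$ refers to $\theta\to0$. Fix $\theta$ small. By (E2), both $z^+(w)-z(w)$ and $z(w)-z^-(w)$ exceed a positive multiple of $n^2$ along the sequence. This contradicts Proposition~\ref{prop:extremal}.

\emph{Counting.}
Since $f$ takes basis vectors as values, $\int\langle f^w,f\rangle\to\int\langle f,f\rangle=1$. Thus $f^w=f$ outside a set whose measure tends to zero.

Fix $\varepsilon\in(0,1/2)$. We claim that, for some $J$, every $w\in\cW$ of length $n\ge J$ differs in at most $\varepsilon n$ positions from a word with at most $J$ runs. If not, choose a counterexample for each $J$ and extract a limit $f$ as above. Some step function with basis vectors as values agrees with $f$ outside a set of measure $\varepsilon/2$. Far along the sequence, it supplies an approximating word with a bounded number of runs. This is a contradiction.

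For $n\ge J$, the number of words of length $n$ in $\cW$ is therefore at most
\[
 (n|S|)^J\sum_{i\le\varepsilon n}\binom ni|S|^i .
\]
The exponential rate of this bound tends to zero with $\varepsilon$.
\end{proof}

\section{Geodesics near an edge and natural boundaries}\label{sec:edge}

\subsection{A lower bound for every generating set}

The polytope $P$ has an edge $E=[v,v']$ with $\Delta:=\omega(v,v')>0$. Otherwise, for each vertex $v$, the form $\omega(v,\cdot)$ would vanish on all edge directions at $v$. These directions span $\RR^r$, so $\omega$ would be zero.

For each point of $E\cap p(S)$, select the generator over it with the largest $z$ coordinate. Let $S_E$ be the set of selected generators. Distinct elements of $S_E$ do not commute, so $S_E$ is in general position. Let $T$ be the set of generators that do not lie over $E$.

\begin{proposition}\label{prop:lower}
There are $D$ and $\eta>0$ such that, for infinitely many $n$, at least $e^{\eta\sqrt n}$ geodesics of length $n$ lie outside $\cR$, use only letters of $S_E\cup T$, and contain at most $D$ letters of $T$.
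\end{proposition}

\begin{proof}
Let $a,b\in S_E$ lie over $v,v'$. For integers $m\ge1$ and $j\ge0$, define
\[
 F_j(m)=\max\{z(w):p(w)=m(v+v'),\ |w|\le2m+j\}.
\]

\emph{The effect of a bounded number of extra letters.}
Choose a linear form $\varphi$ equal to $1$ on $E$ and less than $1$ on $P\setminus E$. A word competing in $F_j(m)$ satisfies $\sum_i(1-\varphi(p(s_i)))\le j$. It therefore has $O(j)$ letters of $T$.

Delete these letters. The remaining ones have projections $(1-\tau_i)v+\tau_iv'$ with $0\le\tau_i\le1$, and their area is
\[
 \Delta\sum_{i<l}\bigl((1-\tau_i)\tau_l-\tau_i(1-\tau_l)\bigr)
 \le\Delta\Bigl(\sum_i(1-\tau_i)\Bigr)\Bigl(\sum_l\tau_l\Bigr).
\]
Each sum on the right is $m+O(j)$. By (E1), there is $C_j$ with
\begin{equation}\label{eq:Fupper}
 F_j(m)\le\Delta m^2+C_jm\qquad(m\ge1).
\end{equation}
The word $b^{-i}a^mb^{m+i}$ has area $\Delta m^2+2\Delta im$. With $C'=|z(a)+z(b)|$, it gives
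\begin{equation}\label{eq:Flower}
 F_{2i}(m)\ge\Delta m^2+(2i-C')m .
\end{equation}

\emph{A gap of linear size.}
Let $j_0$ be the largest word length of $c^l$ for $0\le l<M$. Fix an integer $i$ with $2i>j_0$ and $i\ge C_{j_0}+C'$. By \eqref{eq:Fupper} and \eqref{eq:Flower}, $F_{2i}(m)-F_{j_0}(m)\ge im$. For every $m$, some $j$ with $j_0<j\le2i$ therefore satisfies
\begin{equation}\label{eq:gap}
 F_j(m)-F_{j-1}(m)\ge m/2 .
\end{equation}
Let $w$ attain $F_j(m)$. It has length exactly $2m+j$ and boundedly many letters of $T$. By maximality, its other letters belong to $S_E$. By Lemma~\ref{lem:runs}, we may assume that each letter forms a single run.

\emph{Rearranging a corner.}
Put $h=\lfloor\varepsilon\sqrt m\rfloor$, where $\varepsilon>0$ is a small constant. For large $m$, at least two runs of $w$ have length $h$ or more. Otherwise all but $O(h)$ letters would be equal, giving $z(w)=O(mh)$, whereas $z(w)\ge\Delta m^2-C'm$.

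Two consecutive such runs are separated by fewer than $|S|h$ letters. Take the last $h$ letters of the first run and the first $h$ letters of the second. Redistribute them among their $2h$ positions. This produces $\binom{2h}h\ge2^h$ distinct words.

By (E2), each has $z$ coordinate $F_j(m)-O(h^2)$. If $\varepsilon$ is small, \eqref{eq:gap} shows that this exceeds $F_{j-1}(m)$. Hence all these words are geodesic. None lies in $\cR$: each agrees in $Q$ with some $a^mb^mc^l$, $0\le l<M$, which has word length at most $2m+j_0<2m+j$.
\end{proof}

\subsection{Proofs of the general theorems}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $e(n)$ count the geodesics of length $n$ outside $\cR$. By Lemma~\ref{lem:regular}, the series $\Gamma_S(X)-\sum e(n)X^n$ is rational. Proposition~\ref{prop:entropy}, with $S_0=S$, gives $e(n)\le e^{o(n)}$. Proposition~\ref{prop:lower} gives $e(n)\ge e^{\eta\sqrt n}$ infinitely often.

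Thus $\sum e(n)X^n$ has radius of convergence $1$, and its coefficients are not polynomially bounded. It cannot be rational, so (H3) makes the unit circle a natural boundary. Adding a rational function preserves this boundary. By (H1) and (H2), $\Gamma_S$ is not holonomic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $D$ from Proposition~\ref{prop:lower}. Let $\mathcal L$ be the regular language of words over $S_E\cup T$ with at most $D$ letters of $T$.

Suppose that $\mathbf\Gamma_S$ is holonomic. Set $X_s=0$ for $s\notin S_E\cup T$. Keep the terms of total degree at most $D$ in the variables of $T$, and then set every variable equal to $X$. By (H1), the result is holonomic. It is the counting series of the geodesics in $\mathcal L$.

Subtract the rational counting series of $\cR\cap\mathcal L$. The remaining holonomic series counts the geodesics in $\mathcal L\setminus\cR$. Its coefficients are at most $e^{o(n)}$, by Proposition~\ref{prop:entropy} with $S_0=S_E$. They are at least $e^{\eta\sqrt n}$ infinitely often, by Proposition~\ref{prop:lower}. This contradicts (H2).
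\end{proof}

\section{Asymptotics for the standard generators}\label{sec:standard}

Throughout this section, $G=\HH_k$ and $S$ is standard. Let $e(n)=\gamma_S(n)-\rho_k(n)$ be the number of geodesics of length $n$ that are not monotone.

Write $\mathsf p(j)$ for the number of partitions of $j$. We use the classical estimates
\[
 \mathsf p(j)\le e^{\pi\sqrt{2j/3}},\qquad \log\mathsf p(j)\sim\pi\sqrt{2j/3};
\]
see \cite{HR}. We also use the fact that all but a vanishing proportion of the partitions of $j$ have at most $j^{3/5}$ parts \cite{EL}.

Let $s,t$ be letters with $\omega(s,t)=1$. In a word $u$ over $\{s,t\}$, an \emph{inversion} is a pair consisting of a $t$ and a later $s$. Write $\alpha(u)$ for the number of inversions. By \eqref{eq:comm}, $u=s^xt^yc^{-\alpha(u)}$, where $x,y$ are the letter counts. Reordering $u$ can therefore multiply its value by $c^j$ for any $0\le j\le\alpha(u)$. For fixed $x,y$, the words with $j$ inversions correspond bijectively to the partitions of $j$ that fit in an $x\times y$ rectangle.

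\subsection{Turns and corners}

For a word $w$, let $w^{(i)}$ be the word formed by its letters of index $i$, and put $n_i=|w^{(i)}|$. Letters of different indices commute. If $w$ is geodesic, then each $w^{(i)}$ is geodesic in $\HH_1$. In particular, $w^{(i)}$ has no adjacent inverse letters.

A \emph{turn} is a subword $st^\ell s^{-1}$ of some $w^{(i)}$, with $\ell\ge1$ and $\sigma:=\omega(s,t)=\pm1$. We call $\sigma$ its sign and $\ell$ its width. Its value is $t^\ell c^{\sigma\ell}$.

\begin{lemma}\label{lem:turns}
All turns of a geodesic have the same sign. The number of pairwise disjoint turns is bounded in terms of $k$.
\end{lemma}

\begin{proof}
\emph{The sign.}
Suppose that $st^\ell s^{-1}$ and $s't'^{\ell'}s'^{-1}$ are disjoint turns of opposite signs, with $\ell\le\ell'$. Replace them by $t^\ell$ and $s't'^{\ell'-\ell}s'^{-1}t'^{\ell}$. The value is unchanged and two letters are saved.

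Two distinct turns can overlap in only two ways. If their middle runs are adjacent, the turns are $st^\ell s^{-1}$ and $ts^{-\ell'}t^{-1}$, which have the same sign. Otherwise their middle runs are separated by one letter. Opposite signs then give the subword $st^\ell s^{-1}t^{\ell'}s$, which equals the shorter word $t^{\ell'}st^\ell$.

\emph{The number.}
Fix $i$ with $n_i\ge1$. Let $W$ be the larger side of the bounding box of the planar path of $w^{(i)}$. Then $|z(w^{(i)})|\le Wn_i$. Since $w^{(i)}$ is geodesic, (E3) gives $n_i=O(W+\sqrt{Wn_i})$. Hence $n_i=O(W)$.

Suppose that $w^{(i)}$ has $N\ge2$ disjoint turns. Two of them have total width at most $2n_i/N$. Delete their four outer letters. This multiplies the value by $c^j$ with $|j|\le2n_i/N$, and the new bounding box has a side of length at least $W-2$.

By \eqref{eq:comm}, conjugating a suitable subword by one letter multiplies the value by any prescribed $c^l$ with $|l|\le W-2$. This costs only two letters. As $w^{(i)}$ is geodesic, we must have $W-2<2n_i/N$. Together with $N\le n_i=O(W)$, this bounds $N$.
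\end{proof}

Factor each $w^{(i)}$ from the left into longest possible monotone words. Let $\nu_i\ge1$ be the number of factors, with an empty word counted as one factor. Each factor is a word over a pair $\{s,t\}$ with $\omega(s,t)=1$, so it has an inversion number. Let $\alpha$ be the sum of the inversion numbers of all factors of all the $w^{(i)}$.

\begin{lemma}\label{lem:corners}
Let $w$ be a geodesic that is not monotone. Then it has a turn, and each $\nu_i$ is bounded. If its turns are positive, then
\[
 \alpha\sum_{i=1}^k\nu_i\le|w|+k\max_in_i .
\]
\end{lemma}

\begin{proof}
Let $u,u'$ be consecutive factors of some $w^{(i)}$. The first letter of $u'$ is $s^{-1}$, for some letter $s$ that occurs in $u$. After its last $s$, the factor $u$ ends in a nonempty run $t^\ell$. Thus $uu'$ contains a turn $st^\ell s^{-1}$, and Lemma~\ref{lem:turns} bounds $\nu_i$.

Now assume that the turns are positive, so $\omega(s,t)=1$. Let $L$ be the number of letters $t$ in $uu'$. Delete the outer letters of this turn, which multiplies the value by $c^{-\ell}$. The deleted $s$ forms an inversion with each earlier $t$ in $u$. The deleted $s^{-1}$ forms an inversion with each $t$ in $u'$, and with no letter $t^{-1}$.

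The shortened factors therefore have $\alpha-(L-\ell)$ inversions in total. If this number were at least $\ell$, reordering them would restore the value of $w$ with two fewer letters. Hence
\begin{equation}\label{eq:junction}
 \alpha<L .
\end{equation}

If another factor follows $u'$, the next junction has a positive turn whose first letter and middle letter both occur in $u'$. This ordered pair is $(t,s^{-1})$ or $(s^{-1},t^{-1})$. In particular, its middle letter is not $t$. No position of $w^{(i)}$ is therefore counted in $L$ at two different junctions.

Summing \eqref{eq:junction} gives $(\nu_i-1)\alpha\le n_i$ for every $i$. Some $\nu_i$ is at least $2$, so $\alpha\le\max_in_i$. The claim follows from
\[
 \alpha\sum_i\nu_i=\sum_i(\nu_i-1)\alpha+k\alpha .\qedhere
\]
\end{proof}

\subsection{Proof of the asymptotic formula}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
\emph{Upper bound.}
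The automorphism that fixes every $a_i$ and inverts every $b_i$ reverses the signs of turns. Up to a factor $2$, it thus suffices to count the geodesics with positive turns.

Fix the sequence of indices of the $n$ letters. There are $k^n$ such sequences, and each determines the $n_i$. By Lemma~\ref{lem:corners}, the number $\nu=\sum_i\nu_i$ of factors is bounded. There are consequently $n^{O(1)}$ choices for the factors' alphabets, letter counts and inversion numbers $\alpha_1,\dots,\alpha_\nu$. Given these data, the Cauchy--Schwarz inequality and Lemma~\ref{lem:corners} bound the number of words by
\[
 \prod_{l=1}^{\nu}\mathsf p(\alpha_l)
 \le\exp\Bigl\{\pi\sqrt{\tfrac23\nu\alpha}\Bigr\}
 \le\exp\Bigl\{\pi\sqrt{\tfrac23\bigl(n+k\max_in_i\bigr)}\Bigr\}.
\]
If $\max_in_i\le n/k+n^{5/6}$, the right side is $\exp\{(2\pi/\sqrt3+o(1))\sqrt n\}$. By Hoeffding's inequality, at most $k^{n+1}e^{-2n^{2/3}}$ index sequences violate this condition. Each of them contributes $e^{O(\sqrt n)}$ words, so their total is $o(k^n)$. This proves the upper bound.

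\emph{An area bound for shorter words.}
Let $m,N$ be positive integers with $km\le N$. Consider a word with value $a_1^N\cdots a_k^Nc^A$. Suppose that it has $2h_i$ letters $b_i^{\pm1}$ and $N+2l_i$ letters $a_i^{\pm1}$.

By \eqref{eq:comm}, a letter $a_i^{\pm1}$ read when the current $b_i$ exponent is $y$ contributes $\mp y$ to $A$. The values of $y$ lie in an interval of length at most $h_i$ that contains $0$. Therefore
\[
 A\le\sum_ih_i(N+l_i).
\]
If the word has length less than $k(N+2m)$, then $\sum_i(h_i+l_i)\le km-1$. In particular $h_i\le N$, and
\begin{equation}\label{eq:short}
 A\le N\sum_i(h_i+l_i)\le(km-1)N .
\end{equation}

\emph{Lower bound.}
For large $n$, put $m=\lfloor n^{2/3}\rfloor$ and choose $N$ with $n\le k(N+2m)<n+k$. Then $km\le N$ and $kN\sim n$. Set $j=\lfloor(N-1)/(2k)\rfloor$.

For each $i$, form $w^{(i)}$ from a reordering of $b_i^{-m}a_i^{\lfloor N/2\rfloor}$ followed by a reordering of $a_i^{\lceil N/2\rceil}b_i^m$. Require each of the two reorderings to have exactly $j$ inversions. Interleave the words $w^{(i)}$ arbitrarily.

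The result has length $k(N+2m)$ and value $a_1^N\cdots a_k^Nc^A$, where
\[
 A=kmN-2kj>(km-1)N .
\]
By \eqref{eq:short}, it is geodesic.

Each of the $2k$ reorderings corresponds to a partition of $j$ with at most $m$ parts. It can be chosen in $(1-o(1))\mathsf p(j)$ ways. There are at least $k^nn^{-O(1)}$ interleavings. Since $j\sim n/(2k^2)$, we obtain at least
\[
 k^nn^{-O(1)}\mathsf p(j)^{2k}
 =k^n\exp\Bigl\{\Bigl(\frac{2\pi}{\sqrt3}+o(1)\Bigr)\sqrt n\Bigr\}
\]
geodesics. Truncate them to length $n$ by deleting fewer than $k$ final letters. They remain geodesic, and they are not monotone because $m>k$. At most $(4k)^k$ words have the same truncation. This proves the lower bound.

\emph{Failure of holonomicity.}
The series $\sum e(n)X^n$ has radius of convergence $1/k$, and $e(n)k^{-n}$ is not polynomially bounded. By (H2), it is not holonomic. It differs from $\Gamma_S$ by a rational series, so $\Gamma_S$ is not holonomic either.
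\end{proof}

\begin{remark}[Remaining questions]\label{rem:open}
It remains open whether the one-variable series $\Gamma_S$ fails to be holonomic for every generating set of $\HH_k$. If commuting generators lie over a common face, the geodesics outside $\cR$ can grow exponentially, as Theorem~\ref{thm:standard} shows for $k\ge2$. In general we do not control the subexponential factor of that growth. Theorem~\ref{thm:all} does not decide the question, because a specialization of a nonholonomic series can be holonomic. It would also be interesting to know whether Theorem~\ref{thm:all} extends to every finitely generated nilpotent group that is not virtually abelian.
\end{remark}

\end{document}
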